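\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\kgl}{\mathrm{kgl}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\DM}{\mathrm{DM}^{\kgl}_S}
\newcommand{\Res}{\mathrm{DM}^{\kgl}_{S,\mathrm{res}}}
\newcommand{\Pure}{\mathrm{Pure}^{\kgl}_S}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}_{\uparrow}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Cc}{\mathcal{C}}
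\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\tfib}{tfib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A note on weight filtrations via local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Annala and Pstr\k{a}gowski that $\kgl$-linear cohomology theories over an affine Dedekind scheme have a canonical weight filtration on resolvable motives. The key vanishing statement is checked one point at a time. In small codimension it is a dimension bound, and in large codimension it is the connectivity of the $K$-theory of a field. No weight structure is used. Motivic cohomology enters only if the base has mixed characteristic and an imperfect residue field.

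We also give a short proof of the comparison with Deligne's d\'ecalaged pole-order filtration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note simplifies the construction, due to Annala and Pstr\k{a}gowski \cite{AP}, of weight filtrations on cohomology theories that are linear over the effective $K$-theory spectrum $\kgl$. No prime has to be inverted, so the construction applies to de Rham, prismatic and syntomic cohomology. Its predecessors are the weight filtrations of Bondarko \cite{Bon} and of Haine and Pstr\k{a}gowski \cite{HP}.

The geometric content is that $\kgl^{i,j}(X)=0$ for $X$ smooth and $i>2j$. In \cite{AP} this is deduced from the same vanishing for motivic cohomology. That deduction uses Bachmann's description of $\kgl$ by framed correspondences and his identification of its zeroth slice with Spitzweck's spectrum \cite{Bac}, whose construction rests on the norm residue theorem \cite{Spi}. The filtration is then obtained from the theory of weight structures.

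We look instead at the local cohomology of the $j$-th Tate twist of $\kgl$ at a point $x$ of codimension $c$. It is connective for one of two reasons:
\begin{enumerate}
\item if $c\le j$, the twist raises connectivity by $j$, and local cohomology lowers it by at most $c$;
\item if $c>j$, local cohomology does not distinguish $K$-theory from its $j$-effective cover, so we get the $K$-theory of the field $k(x)$.
\end{enumerate}
The filtration then comes from the Yoneda lemma.

\subsection{Statement of results}

Let $S=\Spec A$ be an affine Dedekind scheme. Let $\DM$ be the $\infty$-category of modules over $\kgl=f_0\KGL$ in the motivic spectra $\mathrm{MS}_S\supseteq\SH_S$ of Annala--Hoyois--Iwasa, and let $\M(X)$ be the motive of $X\in\Sm_S$. The Tate twists of motives of smooth projective $S$-schemes generate, under extensions and retracts, the subcategory $\Pure$ of \emph{perfect pure} motives. The thick subcategory $\Res$ that they generate consists of the \emph{resolvable} motives. The main theorem is the following.

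\begin{theorem}[{\cite[Theorem 1.1]{AP}}]\label{thm:main}
Let $\Cc$ be a stable $\infty$-category with a $t$-structure and let $E\colon\DM\to\Cc$ be exact. There is an exact functor to increasingly filtered objects
\[
W_*E\colon\Res\to\Fil(\Cc),
\]
together with a natural map $W_*E\to E$, which restricts on $\Pure$ to the Whitehead filtration $\tau_{\ge-*}E\to E$. It is unique up to contractible choice, and it is exhaustive if Whitehead filtrations in $\Cc$ are. The same holds for contravariant $E$.
\end{theorem}

Let $(X,D)$ be a projective sncd pair of relative dimension $n$ over $S$, and let $D_1,\dots,D_r$ be the components of $D$. For $J\subseteq[r]=\{1,\dots,r\}$ put $D_J=\bigcap_{i\in J}D_i$. The \emph{logarithmic motive} is the total fibre
\begin{equation}\label{eq:log}
\M(X,D)=\tfib_{J\subseteq[r]}N_J,\qquad N_J=\M(D_J)^\vee(n)\in\Pure.
\end{equation}
By \cite[Lemma 6.24]{AHI} it is the $\mathbf A^1$-invariant motive of $X-D$. Hence, as in \cite[Theorem 1.2]{AP}, the filtered object $W_*E(\M(X,D))$ depends only on $X-D$. We also reprove its computation for de Rham cohomology.

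\begin{theorem}[{\cite[Theorem 1.3]{AP}; see Theorem \ref{thm:compare}}]
For de Rham, Hodge-filtered de Rham and Hodge cohomology, the weight filtration on the cohomology of $\M(X,D)$ is the d\'ecalage of the pole-order filtration on the logarithmic cohomology of $(X,D)$.
\end{theorem}

Our proof writes the pole-order filtration as a colimit over subdivisors. This replaces the residue and localization diagrams, the hypercube shift and both appendices of \cite{AP}.

\begin{remark}\label{rem:scope}
Both theorems are proved for every $S$, but the saving in Theorem \ref{thm:main} depends on $S$. If $A$ contains a field, or has perfect residue fields (as do the rings of integers of number fields and $p$-adic fields), we use no motivic cohomology, no computation of slices and no framed correspondences. If $A$ has mixed characteristic and an imperfect residue field, then Lemma \ref{lem:support}(b) still quotes the computation of the slices of $\KGL$, which \cite{AP} needs for every $S$. We have not been able to remove it there.
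\end{remark}

\subsection{Notation and conventions}

We assume, as we may, that $A$ is a domain; it may be a field. Mapping spectra are written $\map$ and mapping spaces $\Map$. The Tate twist is $V(j)=\Sigma^{2j,j}V$, so that $\kgl(j)\simeq f_j\KGL$ by Bott periodicity.

For $V\in\SH_S$ and $X\in\Sm_S$ put $\Gamma(X,V)=\map(\Sigma^\infty X_+,V)$. We extend this to essentially smooth schemes by filtered colimits. For $Z\subseteq X$ closed, $\Gamma_Z(X,V)$ is the fibre of $\Gamma(X,V)\to\Gamma(X-Z,V)$. For $x\in X$ put $X_x=\Spec\mathcal O_{X,x}$. The \emph{codimension} of $x$ is $\dim X_x$, and the \emph{local cohomology} at $x$ is
\[
\Gamma_x(V)=\colim_{U\ni x}\Gamma_{\overline{\{x\}}\cap U}(U,V)=\fib\bigl(\Gamma(X_x,V)\to\Gamma(X_x-x,V)\bigr).
\]

\subsection{Acknowledgment of sources}

The theorems, and their reduction to a vanishing statement by Atiyah duality, are due to \cite{AP}. Lemma \ref{lem:veff} is Bachmann's \cite{Bac}; for its deduction from stable connectivity see \cite[Proposition 3.44, Lemma 4.8]{BEM} and \cite[\S3]{BK}. The link between effectivity and codimension of supports goes back to Voevodsky and Levine, and over a perfect field Proposition \ref{prop:vanishing} can also be read off from Levine's homotopy coniveau tower \cite{Lev08}. Proposition \ref{prop:extend} is a form of a result of Sosnilo \cite{Sos} and Elmanto--Sosnilo \cite[Theorem 2.2.9]{ES}; we isolate the Yoneda argument behind it. Lemma \ref{lem:unfiltered} uses logarithmic Poincar\'e duality \cite{Tsu}, as does \cite{AP}. What we add is the pointwise proof of Proposition \ref{prop:vanishing} and the reduction of the comparison to Proposition \ref{prop:dec}.

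\section{Construction of the weight filtration}

A motivic spectrum is \emph{very effective} if it is built from the objects $\Sigma^\infty Y_+$, $Y\in\Sm_S$, by colimits and extensions. These spectra form the connective part of a $t$-structure on $\SH_S$ \cite[Proposition 1.4.4.11]{HA}.

\begin{recollection}\label{rec:inputs}
We use three standard facts.
\begin{enumerate}
\item \emph{$K$-theory} \cite{MV,Qui}. For $X\in\Sm_S$ and $x\in X$ we have $\Gamma(X,\KGL)\simeq K(X)$ and, by localization and d\'evissage, $\Gamma_x(\KGL)\simeq K(k(x))$. Both spectra are connective.
\item \emph{Purity} \cite[\S3, Theorem 2.23]{MV}. If $Y\subseteq X$ is a closed immersion in $\Sm_S$ with trivial normal bundle of rank $m$, then $\Gamma_Y(X,V)\simeq\map(\Sigma^\infty Y_+(m),V)$.
\item \emph{Stable connectivity.} Let $V$ be very effective and let $U$ be a noetherian essentially smooth $S$-scheme of dimension $d$. Then $\Gamma(U,V(j))$ is $(j-d)$-connective for $j\ge0$. If $U$ is henselian local, then $\Gamma(U,V)$ is $(-1)$-connective.\footnote{Both assertions pass to colimits and extensions, so only $V=\Sigma^\infty Y_+$ matters. The second is then \cite[Theorem 2]{Dru}, which extends theorems of Morel and Schmidt--Strunk. For the first, the motivic localization of a connective sheaf of spectra has $(-e)$-connective sections on schemes of dimension $e$ (\cite[Proposition 3.1]{SS}, \cite[Theorem 4]{Dru}; take $U$ as the base). Now $\Gamma(U,V(j))$ is a colimit over $m$ of retracts of the sections, on $U\times(\mathbf P^1)^m$, of the localization of the $(j+m)$-connective sheaf $\Sigma^\infty_{S^1}(S^1\wedge\mathbf G_m)^{\wedge(j+m)}\wedge Y_+$.}
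\end{enumerate}
\end{recollection}

\begin{lemma}\label{lem:veff}
The spectrum $\kgl$ is very effective.
\end{lemma}

\begin{proof}
Let $V\to\KGL$ be the very effective cover and let $C$ be its cofibre. Then $\Gamma(X,C)$ has no homotopy in degrees $\ge0$ for any $X\in\Sm_S$. On the other hand, for $U$ henselian local, $\Gamma(U,C)$ is the cofibre of a map from a $(-1)$-connective spectrum to $K(U)$, so it is connective. Thus the Nisnevich stalks of $\Gamma(-,C)$ vanish. Our schemes are noetherian of finite dimension, so $\Gamma(-,C)=0$. This says that $f_0C=0$, and hence $V\simeq f_0\KGL$.
\end{proof}

Let $C_j$ be the cofibre of $\kgl(j)\simeq f_j\KGL\to\KGL$. By the definition of $f_j$,
\begin{equation}\label{eq:orth}
\map(\Sigma^\infty Y_+(m),C_j)=0\qquad\text{for }Y\in\Sm_S\text{ and }m\ge j.
\end{equation}

\begin{lemma}[Points of large codimension]\label{lem:support}
Let $X\in\Sm_S$ and let $x\in X$ be a point of codimension $c>j\geq 0$ lying over $s\in S$. Suppose that
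\begin{enumerate}
\item[(a)] $k(x)$ is separable over $k(s)$, or
\item[(b)] $S$ has mixed characteristic.
\end{enumerate}
Then $\Gamma_x(C_j)=0$, so that $\Gamma_x(\kgl(j))\simeq K(k(x))$.
\end{lemma}

\begin{proof}
(a) Since $\dim S\le1$, the codimension $m$ of $x$ in the fibre $X_s$ is at least $j$. Lift a regular system of parameters of $\mathcal O_{X_s,x}$ to $t_1,\dots,t_m\in\mathcal O_{X,x}$. By separability the $dt_i$ are linearly independent in $\Omega^1_{X/S}\otimes k(x)$. So in every small neighbourhood $U$ of $x$, the $t_i$ cut out a smooth $S$-scheme $Y$ with trivial normal bundle of rank $m$. It contains $Z=\overline{\{x\}}\cap U$, which gives a fibre sequence
\[
\Gamma_Z(U,C_j)\to\Gamma_Y(U,C_j)\to\Gamma_{Y-Z}(U-Z,C_j).
\]
The last two terms vanish by purity and \eqref{eq:orth}, and hence so does the first.

(b) Since $\Gamma(-,C_0)=0$, it suffices to show that $\Gamma_x$ kills the slices $s_i\KGL$ for $0\le i<j$. By \cite[Example 1.3]{Bac} and \cite[\S\S7, 9]{Spi}, the Zariski sheaf $\Gamma(-,s_i\KGL)$ on $X$ is given by Bloch's cycle complex $z^i(-,*)$. By Levine's localization theorem \cite[Theorem 1.7]{Lev01}, its cohomology with supports in an integral closed subscheme $Z$ of codimension $c$ is that of $z^{i-c}(Z,*)$. This complex is zero because $i<c$.
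\end{proof}

\begin{proposition}[Vanishing above the Chow line]\label{prop:vanishing}
The spectrum $\Gamma(X,\kgl(j))$ is connective for all $X\in\Sm_S$ and $j\in\mathbf Z$.
\end{proposition}

\begin{proof}
Suppose first that $A$ contains a prime field $k$, and let $g\colon S\to\Spec k$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $A$ is a filtered colimit of smooth $k$-algebras. By continuity \cite[Appendix C]{Hoy}, $\Gamma(X,g^*V)$ is then a filtered colimit of spectra $\Gamma(X_\alpha,V)$ with $X_\alpha\in\Sm_k$. In particular $\Gamma(-,g^*C_0)=0$. As $g^*\kgl$ is effective and $g^*\KGL\simeq\KGL$, we get $g^*\kgl\simeq\kgl$, and the claim over $S$ follows from the claim over $k$. So we may assume that $A$ is a prime field or has mixed characteristic. One of the hypotheses (a), (b) then holds at every point.

For $j\le0$ we have $\Gamma(X,\kgl(j))\simeq K(X)$ by \eqref{eq:orth}. Let $j>0$ and put $V=\kgl(j)$. We claim that $\Gamma_x(V)$ is connective for every $x\in X$. Let $c$ be the codimension of $x$. If $c>j$, this is Lemma \ref{lem:support}. If $c\le j$, then by Lemma \ref{lem:veff} and Recollection \ref{rec:inputs}(3), $\Gamma(X_x,V)$ is $(j-c)$-connective and $\Gamma(X_x-x,V)$ is $(j-c+1)$-connective. The fibre $\Gamma_x(V)$ is therefore connective.

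Now let $\alpha\in\pi_i\Gamma(X,V)$ with $i<0$. Choose a minimal closed subset $Z$ such that $\alpha$ lifts to $\pi_i\Gamma_Z(X,V)$. Suppose that $Z$ is nonempty and let $x$ be one of its generic points. By the claim, the lift dies in $\pi_i\Gamma_{Z\cap U}(U,V)$ for some open $U\ni x$. The fibre sequence
\[
\Gamma_{Z-U}(X,V)\to\Gamma_Z(X,V)\to\Gamma_{Z\cap U}(U,V)
\]
then contradicts minimality. So $Z$ is empty and $\alpha=0$.
\end{proof}

\begin{corollary}\label{cor:connective}
The spectrum $\map(P,Q)$ is connective for all $P,Q\in\Pure$.
\end{corollary}

\begin{proof}
Let $X$ and $Y$ be smooth and projective, with $Y$ of relative dimension $d$. Atiyah duality \cite[Corollary 5.15]{AHI} and the orientation of $\kgl$ show that $\M(Y)$ is dualizable with dual $\M(Y)(-d)$. Hence
\[
\map(\M(X)(a),\M(Y)(b))\simeq\Gamma(X\times_SY,\kgl(b-a+d)),
\]
which is connective. Connectivity passes to extensions and retracts in each variable.
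\end{proof}

The rest is formal. We write $\Fun^\times$ for functors preserving finite products. If $\Pc$ is an additive $\infty$-category, then such a functor from $\Pc$ to spaces lifts uniquely to connective spectra \cite[Corollary 2.10]{GGN}:
\begin{equation}\label{eq:additive}
\Omega^\infty\colon\Fun^\times(\Pc,\Spt_{\ge0})\xrightarrow{\ \simeq\ }\Fun^\times(\Pc,\mathrm{Spaces}).
\end{equation}

\begin{proposition}\label{prop:extend}
Let $\Rc$ be a small stable $\infty$-category, generated as a thick subcategory by a full additive subcategory $\Pc$ such that $\map(P,Q)$ is connective for all $P,Q\in\Pc$. For every idempotent complete stable $\infty$-category $\Dc$, restriction is an equivalence
\[
\rho\colon\Fun^{\mathrm{ex}}(\Rc,\Dc)\to\Fun^\times(\Pc,\Dc).
\]
\end{proposition}

\begin{proof}
First let $\Dc=\Spt$. Both sides are presentable and $\rho$ preserves colimits, so it has a right adjoint $\rho_*$. By the Yoneda lemma,
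\[
(\rho_*F)(M)\simeq\map\bigl(\map(M,-)|_\Pc,\,F\bigr).
\]
For $P\in\Pc$, the counit $(\rho_*F)(P)\to F(P)$ is evaluation at $\mathrm{id}_P$. Since $\map(P,-)|_\Pc$ is connective, \eqref{eq:additive} gives
\begin{align*}
\Map(\map(P,-)|_\Pc,F)&\simeq\Map(\map(P,-)|_\Pc,\tau_{\ge0}F)\\
&\simeq\Map(\Map_\Pc(P,-),\Omega^\infty F)\simeq\Omega^\infty F(P).
\end{align*}
Applying this to all shifts of $F$ shows that the counit is an equivalence. Moreover $\rho$ is conservative, because $\Pc$ generates $\Rc$. So $\rho$ is an equivalence.

The case of $\Fun(\Dc^{\mathrm{op}},\Spt)$ follows pointwise. The Yoneda embedding identifies $\Dc$ with a thick subcategory of it, and an exact functor on $\Rc$ lands in that subcategory if and only if its restriction to $\Pc$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:connective}, Proposition \ref{prop:extend} applies to $\Pure\subseteq\Res$, and also to the opposite categories. Let $\Cc'$ be the idempotent completion of $\Cc$. The map $\tau_{\ge-*}E\to E$ of additive functors on $\Pure$ extends uniquely to a map $W_*E\to E$ of exact functors $\Res\to\Fil(\Cc')$.

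In case $\Cc\neq\Cc'$, we must check that each $W_wE(M)$ lies in $\Cc$. The $t$-structure extends to $\Cc'$ by taking retracts. Its heart does not change, since abelian categories are idempotent complete, so bounded objects of $\Cc'$ lie in $\Cc$. Now $W_wE(M)$ is bounded below, and the cofibre of $W_wE(M)\to E(M)$ is bounded above. Indeed, these conditions hold for pure $M$ and define a thick subcategory. So for $k\gg0$, both $\tau_{\ge k}W_wE(M)\simeq\tau_{\ge k}E(M)$ and the bounded object $\tau_{<k}W_wE(M)$ lie in $\Cc$. Hence so does $W_wE(M)$.

Finally, the $M$ for which $E(M)$ is the colimit of $W_*E(M)$ form a thick subcategory. This gives the assertion on exhaustiveness.
\end{proof}

\section{Comparison with the pole-order filtration}

Fix a projective sncd pair $(X,D)$ as in \eqref{eq:log}, and put $D(I)=\sum_{i\in I}D_i$ for $I\subseteq[r]$. All differential forms are relative to $S$.

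\subsection{Logarithmic forms}

The $k$-th step $P_k\Omega^a_X(\log D)$ of the pole-order filtration \cite{Del} is generated by products of regular forms with at most $k$ logarithmic $1$-forms. Put $\Omega^a_c(\log D)=\Omega^a_X(\log D)(-D)\subseteq\Omega^a_X$. The wedge product pairs the vector bundles $\Omega^a_X(\log D)$ and $\Omega_c^{n-a}(\log D)$ perfectly into $\Omega^n_X$.

\begin{lemma}\label{lem:local}
The natural maps
\[
\colim_{|I|\le k}\Omega^a_X(\log D(I))\to P_k\Omega^a_X(\log D),\qquad
\Omega^a_c(\log D)\to\tfib_{J\subseteq[r]}\Omega^a_{D_J}
\]
are equivalences, the colimit and total fibre being formed in the derived $\infty$-category of $X$.
\end{lemma}

\begin{proof}
Passing to \'etale coordinates, we may assume that $X=\mathbf A^n_S$, that $D_i=\{t_i=0\}$ for $i\le m$, and that the other $D_i$ are empty. The logarithmic $a$-forms have an $A$-basis of monomials $\omega=t^\alpha\bigwedge_{i\in K}d\log t_i$, where $|K|=a$, $\alpha\in\mathbf N^n$, and $\alpha_i>0$ for those $i\in K$ with $i>m$. Put $Z(\omega)=\{i\le m:\alpha_i=0\}$, and let $\Pi(\omega)=K\cap Z(\omega)$ be the set of poles of $\omega$. Both maps split as sums indexed by the monomials.

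The monomial $\omega$ lies in $\Omega^a_X(\log D(I))$ exactly when $\Pi(\omega)\subseteq I$. If $|\Pi(\omega)|\le k$, its summand of the first diagram is left Kan extended from the vertex $\Pi(\omega)$ and has colimit $A$. Otherwise that summand is zero. Since $P_k$ is spanned by the $\omega$ with $|\Pi(\omega)|\le k$, the first map is an equivalence.

The regular monomials with $J\subseteq Z(\omega)$ form a basis of $\Omega^a_{D_J}$. If $i\in Z(\omega)$, then in the $\omega$-summand of the second cube every edge in direction $i$ is an isomorphism, so its total fibre is zero. If $Z(\omega)=\emptyset$, its total fibre is $A$. The monomials with $Z(\omega)=\emptyset$ form a basis of $\Omega^a_c(\log D)$.
\end{proof}

\subsection{Statement of the result}

Write $\mathrm{DF}(S)$ for the derived $\infty$-category of decreasingly filtered complexes, and $\{a\}$ for the shift of filtration by $a$. Hodge-filtered de Rham cohomology is represented by the commutative algebra in filtered $\kgl$-modules defined in \cite[\S3.2]{AP}. Mapping into it gives an exact, lax symmetric monoidal functor $\Hc\colon(\Res)^{\mathrm{op}}\to\mathrm{DF}(S)$. By construction,
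\begin{equation}\label{eq:H}
\Hc(\M(Y)(a))\simeq\RG(Y,\Omega_Y^{\ge*})[-2a]\{a\},
\end{equation}
naturally in the smooth projective scheme $Y$ and compatibly with products. Its underlying object is de Rham cohomology $\mathrm{dR}$, and its associated graded is Hodge cohomology $\mathrm{Hdg}$. All three targets carry the degreewise standard $t$-structure.

Consider increasing filtrations $P_*$ that vanish in negative degrees and are eventually constant. In the Beilinson $t$-structure, $P_*$ is $m$-connective (resp.\ $m$-coconnective) if and only if each $\gr_kP$ is $(m+k)$-connective (resp.\ $(m+k)$-coconnective). The \emph{d\'ecalage} $\Dec(P)_w$ is the underlying object of the $(-w)$-connective cover of $P_*$ \cite[Construction 4.5]{Ant}.

\begin{theorem}\label{thm:compare}
There are equivalences, natural with respect to enlarging $D$,
\begin{align*}
\Dec(P)_*\RG(X,\Omega_X^\bullet(\log D))&\simeq W_*\mathrm{dR}(\M(X,D)),\\
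\Dec(P)_*\RG(X,\Omega_X^{\ge*}(\log D))&\simeq W_*\Hc(\M(X,D)),\\
\Dec(P)_*\RG(X,\Omega_X^{*}(\log D))&\simeq W_*\mathrm{Hdg}(\M(X,D)).
\end{align*}
\end{theorem}

\subsection{Proof of the comparison}

The colimit in Lemma \ref{lem:local} makes sense for any cohomology theory. For an exact functor $E$ on $(\Res)^{\mathrm{op}}$, define
\[
P_k^E=\colim_{|I|\le k}E(\M(X,D(I))).
\]
This is a finite filtration of $E(\M(X,D))$.

\begin{proposition}\label{prop:dec}
If the target of $E$ has a $t$-structure, then $W_*E(\M(X,D))\simeq\Dec(P^E)_*$, naturally in $D$.
\end{proposition}

\begin{proof}
For any cube $L$, the $k$-th graded piece of $\colim_{|I|\le*}L_I$ is the sum, over $|I|=k$, of the total cofibres of the subcubes $(L_{I'})_{I'\subseteq I}$. For $i\in I'$, formula \eqref{eq:log} shows that the fibre of $\M(X,D(I'))\to\M(X,D(I'-i))$ is $\tfib_{i\in J\subseteq I'}N_J[-1]$. Taking such fibres for each $i\in I$ in turn, we find that the total fibre of $(\M(X,D(I')))_{I'\subseteq I}$ is $N_I[-|I|]$. Therefore, naturally in $E$,
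\[
\gr_kP^E\simeq\bigoplus_{|I|=k}E(N_I)[k].
\]
Apply this to the map of exact functors $W_wE\to E$. The motives $N_I$ are perfect pure, so $P_*^{W_wE}\to P_*^E$ induces the $(k-w)$-connective cover on $\gr_k$. It is therefore the $(-w)$-connective cover in the Beilinson $t$-structure, and as $w$ varies these maps form the Whitehead tower of $P^E_*$. The underlying object of $P_*^{W_wE}$ is $W_wE(\M(X,D))$.
\end{proof}

What remains is a comparison that involves neither weights nor pole orders.

\begin{lemma}\label{lem:unfiltered}
There is an equivalence $\RG(X,\Omega_X^{\ge*}(\log D))\simeq\Hc(\M(X,D))$, natural in $D$.
\end{lemma}

\begin{proof}
By \eqref{eq:H} and the K\"unneth formula, $\Hc$ is symmetric monoidal on the generators of $\Res$, and hence everywhere. So it preserves duals. Write $\mathbb D(B)=B^\vee[-2n]\{n\}$. Then \eqref{eq:log} and Lemma \ref{lem:local} give natural equivalences
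\[
\Hc(\M(X,D))\simeq\mathbb D\,\tfib_J\RG(D_J,\Omega_{D_J}^{\ge*})\simeq\mathbb D\,\RG(X,\Omega_c^{\ge*}(\log D)).
\]

Let $\check C$ denote the total \v Cech complex for a fixed finite affine cover of $X$, and let $A\to Q$ be an injective resolution. The trace of Serre duality extends to a map $\RG(X,\Omega^\bullet_X)\to A[-2n]$ \cite[de Rham Cohomology, section ``Relative Poincar\'e duality'']{Stacks}. Represent it by a chain map $\mathrm{tr}\colon\check C(\Omega_X^\bullet)\to Q[-2n]$. Then $\omega\mapsto\mathrm{tr}(\omega\cup-)$ defines chain maps
\[
\check C\bigl(\Omega_X^{\ge p}(\log D)\bigr)\to\Hom_A\bigl(\check C(\Omega_c^{\le n-p}(\log D)),\,Q[-2n]\bigr).
\]
These are strictly natural in $p$ and $D$, since all products are computed among forms on $X-D$. The target is the $p$-th step of $\mathbb D\,\RG(X,\Omega_c^{\ge*}(\log D))$. On $\gr^p$ the map is Serre duality for the bundles $\Omega_X^p(\log D)$ and $\Omega_c^{n-p}(\log D)$. Both filtrations are finite, so the map is an equivalence.
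\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
Lemma \ref{lem:local} and Lemma \ref{lem:unfiltered}, the latter applied to all the divisors $D(I)$, give
\[
P_k\RG(X,\Omega_X^{\ge*}(\log D))\simeq\colim_{|I|\le k}\RG(X,\Omega_X^{\ge*}(\log D(I)))\simeq P_k^{\Hc},
\]
naturally in $k$ and $D$. Forgetting the Hodge filtration, or passing to its associated graded, gives the same statement for $\mathrm{dR}$ and $\mathrm{Hdg}$. Now apply Proposition \ref{prop:dec} to each of the three functors.
\end{proof}

\section{Further topics}

\begin{remark}
No proof of Theorem \ref{thm:main} can avoid Corollary \ref{cor:connective}, because the theorem implies it. Let $P$ and $Q$ be perfect pure, take $E=\map(P,-)$, and let $f\colon P\to Q[i]$ with $i>0$. The identity of $P$ lifts to $\pi_0W_0E(P)$. Hence $f$ lifts to $\pi_0W_0E(Q[i])=\pi_{-i}\tau_{\ge0}E(Q)$, which is zero.
\end{remark}

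The limit argument in Proposition \ref{prop:vanishing} avoids Lemma \ref{lem:support}(b) whenever $A$ receives a regular homomorphism from a Dedekind domain all of whose residue fields, including the fraction field, are perfect. This covers Cohen rings, for example. It leaves the following problem.

\begin{question}
Over a ramified discrete valuation ring of mixed characteristic, can Lemma \ref{lem:support} be proved at inseparable points without computing the slices of $\KGL$?
\end{question}

\end{document}
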